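# Sharp trace theorems on null hypersurfaces at critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Klainerman–Rodnianski bilinear trace, product and sharp trace theorems when the second fundamental form satisfies only the scale-invariant bounds $\chi\in L^\infty_xL^1_t$ and $\nabla\chi\in L^2_xL^1_t$, of arbitrary size. We need neither the smallness and curvature hypotheses of Klainerman–Rodnianski nor the subcritical $L^4$ frame hypothesis of Shao. The conclusions are also stronger: the supremum in time is taken inside the spatial norm, and the bilinear estimate holds in $B^{2/p-1}_{p,1}$ for $4/3<p\le2$. Counterexamples show that the threshold $4/3$ and the exponent $2$ in the hypotheses are optimal.

## 1. Introduction

### Setting

Let $S$ be a closed surface, $I=[0,1]$ and $\mathcal H=I\times S$. Let $\gamma_t$ be a smooth family of metrics on $S$, and put $\chi=\frac12\partial_t\gamma$.

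A *bundle* is a smooth Euclidean vector bundle over $\mathcal H$ with a metric connection. We write $\nabla_t$ and $\nabla$ for the derivatives along $I$ and $S$, and $\int_0^tF$ for the solution of $\nabla_tW=F$, $W(0)=0$. On $S$-tangent tensors, $\nabla$ is the Levi-Civita connection of $\gamma_t$, and $\nabla_tX=\partial_tX+\chi X$ on vectors. For a geodesically foliated null hypersurface, $\chi$ is the null second fundamental form and $\nabla_t=\nabla_L$. All sections are smooth.

In $L^p_xL^a_t$ the time norm is taken first, and the measure on $S$ is that of $\gamma_0$. Put
$$N(F)=\|F\|_{L^2}+\|\nabla F\|_{L^2}+\|\nabla_tF\|_{L^2},\qquad \mathcal M(G)=\|\nabla G\|_{L^2}+\|G\|_{L^\infty_xL^2_t}.$$

Fix an even $\varphi_0\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and let $\varphi(\xi)=\varphi_0(\xi)-\varphi_0(2\xi)$. On each slice let $L=\nabla^*\nabla$, $P_0=\varphi_0(\sqrt L)$, and $P_k=\varphi(2^{-k}\sqrt L)$ for $k\ge1$. Define
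$$\|F\|_{\mathbb B^s_{p,q}[a]}=\Big\|\big(2^{ks}\|P_kF\|_{L^p_xL^a_t}\big)_{k\ge0}\Big\|_{\ell^q}.$$
The corresponding norm on the initial slice is denoted $B^s_{p,q}(S_0)$. The norms used in [KR2] are
$$\|F\|_{\mathcal B^0}=\sum_k\sup_t\|P_kF(t)\|_{L^2_x}\le\|F\|_{\mathbb B^0_{2,1}[\infty]},\qquad \|F\|_{\mathcal P^0}=\|F\|_{\mathbb B^0_{2,1}[2]}.$$
That paper uses heat-flow multipliers of $L$ in place of $P_k$. By the spectral theorem on each slice, this gives equivalent norms $\mathcal B^0$ and $\mathcal P^0$.

### Previous results

Klainerman and Rodnianski [KR2, §4] proved the bilinear trace estimate
$$\Big\|\int_0^t\nabla_tF\cdot G\Big\|_{\mathcal B^0}\lesssim N(F)\big(N(G)+\|G\|_{L^\infty_xL^2_t}\big),\tag{1}$$
two product estimates in $\mathcal B^0$ and $\mathcal P^0$, and a sharp trace theorem. These are the main analytic tools of [KR1]. They work on a nearly round null hypersurface in a vacuum spacetime. They assume smallness of

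- $\operatorname{tr}\chi-2/r$ in $L^\infty$, where $r$ is the area radius, and $\nabla\operatorname{tr}\chi$ in $L^2_xL^\infty_t$;
- the shear and the torsion, both in $N$ and in $L^\infty_xL^2_t$;
- the curvature component $\beta$ in $L^2$, and two norms of the deviation of the Gauss curvature from $r^{-2}$.

Wang [W] treated cones with a vertex.

The most general results I know are due to Shao [S]; see [AS] for an application. Shao treats abstract foliations, without smallness or Gauss curvature bounds. He obtains the product estimates for regularities $|s|<1$, and (1) without the last norm. His proofs require parallel orthonormal frames with connection coefficients in $L^4_xL^\infty_t$. He obtains these from an extra hypothesis on $\operatorname{curl}\chi$, which is verified in vacuum using the Codazzi equation. He notes [S, §1.3] that the reduction to Euclidean estimates works for coefficients in $L^q$ with $q>2$, and "just barely fails" for $q=2$, which is what a bound on $\nabla\chi$ gives.

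### New results

Fix a finite atlas of unit coordinate discs $U_\nu$, each chart extending past the boundary. Fix nonnegative $\eta_\nu,\tilde\eta_\nu\in C_c^\infty(U_\nu)$ with $\sum\eta_\nu=1$ and $\tilde\eta_\nu=1$ near $\operatorname{supp}\eta_\nu$. The symbol $\partial$ denotes spatial coordinate derivatives. Our main hypothesis is

**(C)** In each chart $M^{-1}\le(\gamma_{0,ij})\le M$, and
$$\|\partial\gamma_0\|_{L^2}+\|\chi\|_{L^\infty_xL^1_t}+\|\nabla\chi\|_{L^2_xL^1_t}\le M.$$

The last two norms are invariant under reparametrizing $t$ and under multiplying $\gamma$ by a constant. Assumptions A1, A2 and WS of [KR2] imply (C) by Hölder's inequality in $t$.

To include Shao's setting and general bundles, we also use two weaker conditions, with a fixed exponent $r\in(2,\infty)$.

**(A1)** In each chart $M^{-1}\le(\gamma_{ij})\le M$, and $\rho=\sqrt{\det\gamma}$ satisfies $\|\partial\rho\|_{L^2_xL^\infty_t}\le M$.

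**(A2)** Over each $I\times U_\nu$ the bundle has an orthonormal frame in which $\nabla_t=\partial_t$ and $\nabla=\partial+\omega$. Here $\omega=\omega'+\omega''$, with $\omega',\omega''$ smooth and skew-symmetric, and
$$\|\omega'\|_{L^2_xL^\infty_t}+\|\partial_t\omega'\|_{L^2_xL^1_t}+\|\omega''\|_{L^r_xL^\infty_t}\le M.$$

Shao's frames are the case $\omega'=0$, $r=4$. Condition (C) implies (A1), and (A2) with $\omega''=0$ for all tensor bundles (Lemma 9). Implicit constants depend only on $M$, the exponents, the ranks, and the fixed atlas and cutoffs.

**Theorem 1.** *Assume (A1), and let all bundles satisfy (A2). Let $|s|<1$ and $1\le q\le\infty$.*

*(a) For $4/3<p\le2$,*
$$\Big\|\int_0^t\nabla_tF\otimes G\Big\|_{\mathbb B^{2/p-1}_{p,1}[\infty]}\lesssim N(F)N(G).$$

*(b) If $\nabla_tW=F\otimes G$, then*
$$\|W\|_{\mathbb B^s_{2,q}[\infty]}\lesssim\|W(0)\|_{B^s_{2,q}(S_0)}+\mathcal M(G)\|F\|_{\mathbb B^s_{2,q}[2]}.$$

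*(c) For all $G$ and $W$,*
$$\|G\otimes W\|_{\mathbb B^s_{2,q}[2]}\lesssim\mathcal M(G)\big(\|W(0)\|_{B^s_{2,q}(S_0)}+\|\nabla_tW\|_{\mathbb B^s_{2,q}[1]}\big).$$

*(d) If (C) holds and $\nabla F=\nabla_t\Phi+\Psi$, then*
$$\|F\|_{L^\infty_xL^2_t}^2\lesssim N(F)\big(\|F\|_{L^2}+N(\Phi)+\|\Psi\|_{\mathcal P^0}\big)+\|\Psi\|_{\mathcal P^0}^2.$$

*In particular, all four estimates hold for tensor fields under (C) alone.*

Contractions commute with $P_k$ and $\nabla_t$, so Theorem 1 contains the bilinear trace, product and sharp trace theorems of [KR2, §4]. It goes beyond [KR2] and [S] in three ways:

1. The hypotheses are critical and need not be small.
2. In (a) and (b) the supremum in $t$ is inside the spatial norm, although $P_k$ depends on $t$.
3. Part (a) holds for $p<2$. By (8) below, this is stronger than the case $p=2$.

**Theorem 2 (sharpness).** *Let $S=\mathbb T^2$ with $\gamma_0$ flat, and let $\varepsilon>0$ and $1\le r_0<2$.*

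*(i) Estimate (a) fails for $1\le p\le4/3$, even for scalars and $\gamma_t=\gamma_0$.*

*(ii) For $\gamma_t=\gamma_0$, even the weaker estimate (1) has no uniform constant over the connections $\nabla_t=\partial_t$, $\nabla=\partial+\omega$ on the trivial plane bundle with*
$$\|\omega\|_{L^2_xL^\infty_t}+\|\partial_t\omega\|_{L^{r_0}_xL^1_t}\le\varepsilon.$$

*(iii) The estimate $\|W\|_{\mathcal B^0}\lesssim\|W(0)\|_{B^0_{2,1}(S_0)}$ for scalars with $\partial_tW=0$ has no uniform constant over the metrics with*
$$\|\chi\|_{L^\infty}+\|\nabla\chi\|_{L^{r_0}_xL^\infty_t}\le\varepsilon.$$

By (ii), one cannot take $r=2$ in (A2), nor lower the spatial exponent of $\partial_t\omega'$. Thus, for general bundles, simply replacing $L^4$ by $L^2$ in Shao's frame condition gives a false statement. By (iii), part (b) fails if the exponent $2$ for $\nabla\chi$ in (C) is lowered.

**Method.** Comparing geometric with coordinate Besov norms is an idea of [W, S], and the use of parallel frames is from [S]. We reach the critical exponent in this comparison using semigroup domination [HSU] and finite propagation speed [CGT].

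For (a), the coordinate gradient of $F$ is not controlled in $L^2$, so the Euclidean theorem does not apply. Instead we subtract a Bony paraproduct [B] from the integral, in the spirit of [GIP]. We then show that the remainder lies in $W^{1,1}(\mathbb R^2;C(I))$.

## 2. Three Euclidean lemmas

On $\mathbb R^2$ let $\Delta_0=\varphi_0(|D|)$ and $\Delta_j=\varphi(2^{-j}|D|)$ for $j\ge1$. Put $\tilde\Delta_j=\sum_{|l-j|\le1}\Delta_l$, and define $\tilde P_k$ likewise. For a Banach space $X$, let
$$\|f\|_{B^s_{p,q}(X)}=\big\|(2^{js}\|\Delta_jf\|_{L^p(X)})_j\big\|_{\ell^q}.$$
As a target space, $L^\infty_t$ means $C(I)$.

Bernstein's inequalities hold for every $X$, since they follow from Young's inequality. For $j\ge1$,
$$\Delta_j=2^{-j}\textstyle\sum_iT^i_j\partial_i,\tag{2}$$
where $T^i_j$ has a bounded symbol supported in $|\xi|\sim2^j$, and a kernel bounded by a multiple of $\kappa_j(x)=4^j(1+2^j|x|)^{-3}$. The same holds for $\tilde\Delta_j$ when $j\ge2$. We also use the Sobolev inequality $\|u\|_2\le\|\partial u\|_1$.

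**Lemma 3.** *Let $(u,v)\mapsto uv$ be a bounded bilinear map $X\times Y\to Z$, and let $|s|<1$. For smooth compactly supported functions $u,v$ with values in $X,Y$,*
$$\|uv\|_{B^s_{2,q}(Z)}\lesssim\big(\|u\|_{L^\infty(X)}+\|\partial u\|_{L^2(X)}\big)\|v\|_{B^s_{2,q}(Y)}.$$

*Proof.* Normalize the bracket to $1$ and put $v_j=\Delta_jv$. It suffices to show $\|\Delta_k(uv_j)\|_2\lesssim2^{-|j-k|}\|v_j\|_2$. This is clear for $k=j$. For $k>j$, (2) gives
$$\|\Delta_k(uv_j)\|_2\lesssim2^{-k}(\|\partial v_j\|_2+\|v_j\|_\infty)\lesssim2^{j-k}\|v_j\|_2.$$
For $k<j$, write $v_j=\partial_iv^i$ with $\|v^i\|_2\lesssim2^{-j}\|v_j\|_2$. Then $uv_j=\partial_i(uv^i)-(\partial_iu)v^i$. Both $\Delta_k\partial_i:L^2\to L^2$ and $\Delta_k:L^1\to L^2$ have norm $O(2^k)$. ∎

The next embedding is due to Bourgain and Kolyada for scalars, and to Pełczyński and Wojciechowski [PW] in general. We include a proof by truncation.

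**Lemma 4.** *For $1<p\le2$ and an $X$-valued Schwartz function $z$,*
$$\|z\|_{B^{2/p-1}_{p,1}(X)}\lesssim\|z\|_{L^1(X)}+\|\partial z\|_{L^1(X)}.$$

*Proof.* The term $\Delta_0z$ is controlled by $\|z\|_1$. Put $u=\|z\|_X$ and $v=\|\partial z\|_X$, so that $|\partial u|\le v$ almost everywhere. For $m\in\mathbb Z$ set
$$z_m=\varphi(2^{-m}u)z,\qquad A_m=\int_{2^{m-2}\le u\le2^{m+1}}v,\qquad \ell_m=2^{-m}A_m.$$
Then $z=\sum z_m$, $\sum A_m\lesssim\|v\|_1$, and $\|z_m\|_\infty\lesssim2^m$.

The Sobolev inequality for $\min\{(u-2^{m-2})_+,2^{m-2}\}$ gives $|\{u\ge2^{m-1}\}|\lesssim\ell_m^2$. Hence $\|z_m\|_1\lesssim A_m\ell_m$, and we may discard the terms with $A_m=0$.

The pointwise Lipschitz constant of $z_m$ is $\lesssim v\,1_{\{2^{m-1}\le u\le2^{m+1}\}}$. Thus $\|z_m(\cdot+y)-z_m\|_1\lesssim|y|A_m$, and so $\|\Delta_kz_m\|_1\lesssim2^{-k}A_m$ for $k\ge1$.

Using either Bernstein's inequality from $L^1$, or Hölder's inequality between $L^1$ and $L^\infty$, we get
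$$2^{k(2/p-1)}\|\Delta_kz_m\|_p\lesssim A_m\min\{2^k\ell_m,\ (2^k\ell_m)^{-(1-1/p)}\}.$$
Sum over $k\ge1$, and then over $m$. ∎

**Lemma 5.** *Let $f$ be a compactly supported Lipschitz function from $I\times\mathbb R^2$ to $\mathbb R^n$, with $\partial f=h_1+h_2$. Then*
$$\|f\|_{L^4_xL^\infty_t}\lesssim\|f\|_{B^{1/2}_{2,2}(L^\infty_t)}\lesssim\|f\|_{L^2}+\|\partial_tf\|_{L^2}+\|h_1\|_{L^2}+\|h_2\|_{L^{4/3}_xL^\infty_t}.$$

*Proof.* We have $\sum_j2^{-j/2}\kappa_j\lesssim|x|^{-3/2}$. By the Hardy–Littlewood–Sobolev inequality, convolution with $|x|^{-3/2}$ maps $L^{4/3}$ to $L^2$ and $L^2$ to $L^4$.

Let $g=(\sum_j2^j\|\Delta_jf\|_{L^\infty_t}^2)^{1/2}$. From $f=\sum\tilde\Delta_j\Delta_jf$ we get $\|f\|_{L^\infty_t}\lesssim|x|^{-3/2}*g$. This proves the first inequality.

For the second, compare $\Delta_jf(t,x)$ with its average over a time interval of length $2^{-j}$ containing $t$. For $j\ge1$, (2) gives, pointwise in $x$,
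$$2^{j/2}\|\Delta_jf\|_{L^\infty_t}\lesssim\|\Delta_j\partial_tf\|_{L^2_t}+\|T_jh_1\|_{L^2_t}+2^{-j/2}\kappa_j*\|h_2\|_{L^\infty_t}.$$
The first two terms are bounded in $\ell^2_jL^2_x$ by Plancherel's theorem. The sum over $j$ of the third is $\lesssim|x|^{-3/2}*\|h_2\|_{L^\infty_t}$. The term $j=0$ is controlled by $\|f\|_{L^2}+\|\partial_tf\|_{L^2}$. ∎

## 3. The bilinear estimate in a chart

**Proposition 6.** *Let $f,g$ be vector-valued functions, and $\alpha_i,\beta_i$ ($i=1,2$) skew-symmetric matrix functions, all smooth and compactly supported on $I\times\mathbb R^2$. Put $Df=\partial f+\alpha f$ and $Dg=\partial g+\beta g$. Suppose that*
$$\|(\alpha,\beta)\|_{L^2_xL^\infty_t}+\|\partial_t(\alpha,\beta)\|_{L^2_xL^1_t}\le M,$$
*and that $f,\partial_tf,Df,g,\partial_tg,Dg$ have $L^2$ norm at most $1$. Then $w=\int_0^t\partial_tf\otimes g$ satisfies*
$$\|w\|_{B^{2/p-1}_{p,1}(L^\infty_t)}\lesssim1\qquad(4/3<p\le2).$$

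*Proof.* Write $\|\cdot\|_{p,*}$ for the norm of $L^p_xL^\infty_t$. By Cauchy–Schwarz, $\|w\|_{1,*}\le1$.

*Step 1: traces.* Skew-symmetry gives Kato's inequality $|\partial|f||\le|Df|$. Lemma 5 applied to $|f|$, with $h_2=0$, gives $\|f\|_{4,*}\lesssim1$. Hence $\|\alpha f\|_{4/3,*}\lesssim1$, and we can apply Lemma 5 to $f$ itself, with $h_1=Df$ and $h_2=-\alpha f$. The same argument applies to $g$. Therefore $\|f\otimes g\|_{2,*}\lesssim1$ and
$$\|\Delta_jf\|_{2,*}+\|\Delta_jg\|_{2,*}=2^{-j/2}c_j,\qquad\sum c_j^2\lesssim1.$$

*Step 2: a paraproduct.* Let
$$\pi=\sum_{j\le k-3}\Delta_kf\otimes\Delta_jg.$$
Step 1 gives $\|\pi\|_{1,*}\lesssim1$. Each summand has frequency comparable to $2^k$. By the inequalities of Hölder and Bernstein,
$$2^{k(2/p-1)}\|\Delta_kf\otimes\Delta_jg\|_{p,*}\lesssim2^{-(k-j)(3/2-2/p)}c_kc_j.$$
This is summable when $p>4/3$. Thus
$$\|\pi\|_{B^{2/p-1}_{p,1}(L^\infty_t)}+\|\pi\|_{2,*}\lesssim1.\tag{3}$$
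Moreover,
$$\partial f\otimes g-\partial\pi=\sum_{j>k-3}\partial\Delta_kf\otimes\Delta_jg-\sum_{j\le k-3}\Delta_kf\otimes\partial\Delta_jg.$$
In both sums the derivative falls on the factor of lower or comparable frequency, so
$$\|\partial f\otimes g-\partial\pi\|_{1,*}\lesssim\sum_{j,k}2^{-|j-k|/2}c_jc_k\lesssim1.\tag{4}$$

*Step 3: an identity for the remainder.* Let $\Omega_i=\alpha_i\otimes1+1\otimes\beta_i$, which is skew-symmetric. Integration by parts in $t$ gives
$$\partial_iw=[\partial_if\otimes g]_0^t+\int_0^t(\partial_tf\otimes\partial_ig-\partial_if\otimes\partial_tg).$$
Substitute $\partial f=Df-\alpha f$ and $\partial g=Dg-\beta g$, and use $f\otimes\partial_tg=\partial_t(f\otimes g)-\partial_tw$. For $z=w-\pi+\pi|_{t=0}$, which is a Schwartz function of $x$, we obtain
$$\partial_iz=e_i-\int_0^t\Omega_i\,\partial_tw,\tag{5}$$
where
$$e_i=[\partial_if\otimes g-\partial_i\pi]_0^t+\int_0^t(\partial_tf\otimes D_ig-D_if\otimes\partial_tg)+\int_0^t(\alpha_i\otimes1)\,\partial_t(f\otimes g).$$
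For a matrix function $A$, another integration by parts gives
$$\Big\|\int_0^tA\,\partial_tv\Big\|_{1,*}\le\big(2\|A\|_{2,*}+\|\partial_tA\|_{L^2_xL^1_t}\big)\|v\|_{2,*}.\tag{6}$$
Estimate the three terms of $e_i$ by (4), Cauchy–Schwarz and (6), respectively. This yields $\|e\|_{1,*}\lesssim1$.

*Step 4: the bound $\|w\|_{2,*}\lesssim1$.* The interval function $I'\mapsto\|\partial_t\Omega\|^2_{L^2_xL^1_t(I')}$ is continuous and superadditive. We can therefore split $I$ into $O(1+M^2)$ intervals on each of which $\|\partial_t\Omega\|_{L^2_xL^1_t(I')}\le\frac12$.

Fix such an interval $I'=[t_0,t_1]$, and write $\tilde v=v-v|_{t=t_0}$ for any function $v$. Since $\tilde w=\tilde z+\tilde\pi$, integrating by parts in (5) gives
$$(\partial_i+\Omega_i)\tilde z=\tilde e_i-\Omega_i\tilde\pi+\int_{t_0}^t(\partial_t\Omega_i)(\tilde z+\tilde\pi).\tag{7}$$
Let $\bar z(x)=\sup_{t\in I'}|\tilde z(t,x)|$. Kato's inequality, integrated along line segments, shows that $\bar z$ is Lipschitz and that
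$$|\partial\bar z|\le\sup_{t\in I'}|(\partial+\Omega)\tilde z|\quad\text{almost everywhere}.$$
By (7), (3) and the Sobolev inequality,
$$\|\bar z\|_2\le\|\partial\bar z\|_1\le C(M)+\tfrac12\|\bar z\|_2.$$
Since $\|\bar z\|_2$ is finite, it is $\lesssim1$. Summing over the intervals and using (3) gives $\|w\|_{2,*}\lesssim1$.

*Step 5: conclusion.* Now (5) and (6) give $\|\partial z\|_{1,*}\lesssim1$. Also $\|z\|_{1,*}\lesssim1$. Lemma 4 bounds $z$ in $B^{2/p-1}_{p,1}(L^\infty_t)$, and (3) bounds $w-z$. ∎

## 4. Geometric and coordinate norms

The next lemma uses only the ellipticity in (A1), and holds for any metric connection.

**Lemma 7.** *Let $\psi\in C_c^\infty(\mathbb R)$ be real and even, let $k\ge0$, and put $T=\psi(2^{-k}\sqrt L)$. Then*
$$\|TF\|_{L^{\tilde p}_xL^a_t}\lesssim2^{k(2/p-2/\tilde p)}\|F\|_{L^p_xL^a_t}\qquad(1\le p\le\tilde p\le\infty,\ 1\le a\le\infty),\tag{8}$$
$$\|T\nabla^*Y\|_{L^2_xL^a_t}\lesssim2^k\|Y\|_{L^2_xL^a_t}\qquad(2\le a\le\infty),\tag{9}$$
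$$\|\nabla TF\|_{L^2_xL^a_t}\lesssim2^k\|F\|_{L^2_xL^a_t}\qquad(1\le a\le2).\tag{10}$$

*Proof.* Fix $t$ and put $h=2^{-k}$. We use three classical facts.

- The metrics $\gamma_t$ are uniformly equivalent to a fixed metric, so they satisfy a uniform Nash inequality. Hence the scalar heat semigroup obeys $\|e^{\tau\Delta_\gamma}\|_{2\to\infty}\lesssim1+\tau^{-1/2}$ [D, §2.4].
- For any metric connection, $|e^{-\tau L}F|\le e^{\tau\Delta_\gamma}|F|$ [HSU].
- The kernel of $\cos(\tau\sqrt L)$ is supported in $\{d_t(x,y)\le|\tau|\}$, where $d_t$ is the distance of $\gamma_t$. This is finite propagation speed; see [CGT].

Let $Q=(1+h^2L)^{-1}=\int_0^\infty e^{-\tau}e^{-\tau h^2L}\,d\tau$. The first two facts give $\|Q\|_{2\to\infty}=\|Q\|_{1\to2}\lesssim h^{-1}$. The spectral theorem gives $\|Q\nabla^*\|_{2\to2}\le h^{-1}$.

For an even Schwartz function $\vartheta$, write $\vartheta(h\sqrt L)=QBQ$, where
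$$\|B\|_{2\to2}\le|\vartheta|_*:=\sup_\xi(1+\xi^2)^2|\vartheta(\xi)|.$$
The kernel $K_\vartheta$ of $\vartheta(h\sqrt L)$ therefore satisfies
$$|K_\vartheta(x,y)|+\|\nabla_yK_\vartheta(x,\cdot)\|_{L^2}\lesssim h^{-2}|\vartheta|_*.\tag{11}$$

For $\lambda\ge1$, define $\psi_\lambda$ by $\hat\psi_\lambda(\tau)=(1-\varphi_0(4\tau/\lambda))\hat\psi(\tau)$. Then $|\psi_\lambda|_*\lesssim\lambda^{-3}$. By finite propagation speed, $K_\psi=K_{\psi_\lambda}$ where $d_t(x,y)>\lambda h/2$.

Put $\kappa(x,y)=h^{-2}(1+d_0(x,y)/h)^{-3}$, and note that $d_0\approx d_t$. Applying (11) on dyadic annuli gives
$$|K_\psi(x,y)|\lesssim\kappa(x,y),\qquad\int_S|\nabla_yK_\psi(x,y)|^2\,\kappa(x,y)^{-1}\,dy\lesssim h^{-2}.$$
Consequently,
$$|TF(t,x)|\lesssim\int\kappa(x,y)|F(t,y)|\,dy,\qquad|T\nabla^*Y(t,x)|^2\lesssim h^{-2}\int\kappa(x,y)|Y(t,y)|^2\,dy.$$
The kernel $\kappa$ is symmetric and independent of $t$, with $\kappa\le h^{-2}$ and $\int\kappa\,dy\lesssim1$. Minkowski's inequality in $L^a_t$ gives (8), and in $L^{a/2}_t$ it gives (9). Estimate (10) is dual to (9), since the area measures are uniformly comparable. ∎

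Now assume (A1) and (A2). Let $R_\nu F$ be the vector of frame components of $\eta_\nu F$, extended by zero to $I\times\mathbb R^2$. Let $\iota_\nu f$ be the section with components $\tilde\eta_\nu f$. Then $\sum_\nu\iota_\nu R_\nu$ is the identity.

**Proposition 8.** *(i) If $2\le a\le\infty$, $1<p\le2$ and $|s|<2-2/p$, then*
$$\|F\|_{\mathbb B^s_{p,q}[a]}\lesssim\sum_\nu\|R_\nu F\|_{B^s_{p,q}(L^a_t)}.$$
*(ii) If $1\le a\le2$ and $|s|<1$, then*
$$\|R_\nu F\|_{B^s_{2,q}(L^a_t)}\lesssim\|F\|_{\mathbb B^s_{2,q}[a]}.$$

Taking $a=2$ and data independent of $t$, we see that both inequalities also hold on a single slice.

*Proof.* Drop the index $\nu$. The function $b(x)=1+\sup_t(|\omega|+|\partial\rho|)$ satisfies $\|b\|_{L^2(U)}\lesssim1$, and
$$|\nabla\iota f|\lesssim|\partial f|+b|f|,\qquad|\partial RF|\lesssim|\nabla F|+b|F|.\tag{12}$$
For a bundle-valued one-form $Y$, with $Y^i=\gamma^{ij}Y_j$, we have
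$$\nabla^*Y=-\partial_iY^i-(\omega_i+\partial_i\log\rho)Y^i.\tag{13}$$
Unmarked norms below are those of $L^2_xL^a_t$. We claim that
$$\|P_k\iota\tilde\Delta_jf\|\lesssim2^{-|j-k|}\|f\|\quad(a\ge2),\qquad\|\Delta_jR\tilde P_kF\|\lesssim2^{-|j-k|}\|F\|\quad(a\le2).\tag{14}$$
For $|j-k|\le1$, both follow from (8).

*First estimate.* Put $f_j=\tilde\Delta_jf$. If $k\ge j+2$, write $P_k=4^{-k}T\nabla^*\nabla$, with $\psi=\varphi/\xi^2$. By (9) and (12),
$$\|P_k\iota f_j\|\lesssim2^{-k}\big(\|\partial f_j\|+\|b\|_2\|f_j\|_{L^\infty_xL^a_t}\big)\lesssim2^{j-k}\|f\|.$$
If $j\ge k+2$, write $f_j=\partial_iv^i$ with $\|v\|\lesssim2^{-j}\|f\|$. By (13), $\iota f_j=\nabla^*Y+Z$ with $|Y|\lesssim|v|$ and $|Z|\lesssim b|v|$. Then (9) and (8) give
$$\|P_k\iota f_j\|\lesssim2^k\big(\|Y\|+\|Z\|_{L^1_xL^a_t}\big)\lesssim2^{k-j}\|f\|.$$

*Second estimate.* If $j\ge k+2$, then (2), (12), (10) and (8) give
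$$\|\Delta_jR\tilde P_kF\|\lesssim2^{-j}\big(\|\nabla\tilde P_kF\|+\|b\|_2\|\tilde P_kF\|_{L^\infty_xL^a_t}\big)\lesssim2^{k-j}\|F\|.$$
If $k\ge j+2$, write $\tilde P_kF=\nabla^*Y$ with $Y=4^{-k}\nabla TF$, for a suitable $\psi$. By (10), $\|Y\|\lesssim2^{-k}\|F\|$. By (13), $R\nabla^*Y=\partial_iv^i+Z$ with $|v|\lesssim|Y|$ and $|Z|\lesssim b|Y|$. Bernstein's inequalities give $\|\Delta_jR\nabla^*Y\|\lesssim2^j\|Y\|$. This proves (14).

Part (ii) follows from (14) by writing $F=\sum\tilde P_kP_kF$ and summing.

For (i), the operators $P_k\iota\tilde\Delta_j$ are also uniformly bounded on $L^1_xL^a_t$, by (8). The Marcinkiewicz interpolation theorem, which holds for Banach-valued functions, bounds their norm on $L^p_xL^a_t$ by $C_p2^{-(2-2/p)|j-k|}$. Now sum over the decomposition $F=\sum_{\nu,j}\iota_\nu\tilde\Delta_j\Delta_jR_\nu F$. ∎

## 5. Proof of Theorem 1

**Lemma 9.** *Condition (C) implies (A1), and (A2) with $\omega''=0$ for all tensor bundles, with a constant depending on $M$ and the rank. For the resulting frame $(e_A)$ of $TS$, the functions $J_{iA}=\gamma(\partial_i,e_A)$ satisfy*
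$$\|J\|_{L^\infty_xW^{1,1}_t}+\|\partial J\|_{L^2_xW^{1,1}_t}\lesssim1.\tag{15}$$

*Proof.* For a fixed nonzero vector $X$ we have $|\partial_t\log\gamma(X,X)|\le2|\chi|$. This gives uniform ellipticity. The Christoffel symbols satisfy
$$\partial_t\Gamma^l_{im}=\nabla_i\chi^l_m+\nabla_m\chi^l_i-\nabla^l\chi_{im}.$$
Hence $\Gamma$, $\partial\gamma$ and $\partial\rho$ are bounded in $L^2_xL^\infty_t$.

Apply Gram–Schmidt to the coordinate frame at $t=0$, and extend by $\nabla_te_A=0$. Then $|\omega(0)|\lesssim|\partial\gamma_0|$. On vector fields,
$$[\nabla_t,\nabla_{\partial_i}]X^l=(\partial_t\Gamma^l_{im}-\nabla_i\chi^l_m)X^m.$$
Thus $|\partial_t\omega|\lesssim|\nabla\chi|$, which proves (A2) for $TS$. Condition (A2) passes to duals and tensor products.

Finally, $|J|\lesssim1$ and $|\partial J|\lesssim|\Gamma|+|\omega|$. Also $\partial_tJ_{iA}=\chi(\partial_i,e_A)$, so that
$$|\partial_tJ|\lesssim|\chi|,\qquad|\partial\partial_tJ|\lesssim|\nabla\chi|+(|\Gamma|+|\omega|)|\chi|.$$
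These bounds give (15). ∎

We now work in one chart, using product frames on tensor products. Let $f=RF$, and let $g$ be the vector of components of $\tilde\eta G$.

**Proof of (a).** We have $R\int_0^t\nabla_tF\otimes G=\int_0^t\partial_tf\otimes g$. Let $\alpha,\beta$ be the forms $\omega'$ of the two bundles, multiplied by a spatial cutoff equal to $1$ on $\operatorname{supp}\tilde\eta$. Then $Df$ differs from the components of $\nabla(\eta F)$ by $\omega''f$.

By Kato's inequality, the scalar function $u(x)=\|f(\cdot,x)\|_{L^2_t}$ satisfies $\|u\|_{H^1}\lesssim N(F)$. Therefore
$$\|\omega''f\|_{L^2}\le M\|u\|_{L^{2r/(r-2)}}\lesssim N(F).$$
The same holds for $g$. Proposition 6 gives
$$\Big\|R\int_0^t\nabla_tF\otimes G\Big\|_{B^{2/p-1}_{p,1}(L^\infty_t)}\lesssim N(F)N(G).\tag{16}$$
For $4/3<p\le2$ we have $0\le2/p-1<2-2/p$, so Proposition 8(i) yields (a).

**Proof of (b).** As in (12), $|\partial g|\lesssim|\nabla G|+b|G|$. Hence
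$$\|g\|_{L^\infty_xL^2_t}+\|\partial g\|_{L^2}\lesssim\mathcal M(G).$$
Also $RW=RW(0)+\int_0^tf\otimes g$. Apply Lemma 3 to the bilinear map $(g,f)\mapsto\int_0^tf\otimes g$ from $L^2_t\times L^2_t$ to $C(I)$. With Proposition 8(ii), this gives
$$\|RW\|_{B^s_{2,q}(L^\infty_t)}\lesssim\|W(0)\|_{B^s_{2,q}(S_0)}+\mathcal M(G)\|F\|_{\mathbb B^s_{2,q}[2]}.\tag{17}$$
Proposition 8(i) yields (b).

**Proof of (c).** Since $\Delta_j$ commutes with integration in time,
$$\|RW\|_{B^s_{2,q}(L^\infty_t)}\le\|RW(0)\|_{B^s_{2,q}}+\|R\nabla_tW\|_{B^s_{2,q}(L^1_t)}.$$
Bound the right side by Proposition 8(ii). Then apply Lemma 3 to $R(G\otimes W)=g\otimes RW$, with the product $L^2_t\times C(I)\to L^2_t$. Conclude by Proposition 8(i).

**Proof of (d).** Following [KR1], we differentiate $u(x)=\int_0^1|F|^2\,dt$. Consider the one-form $V=\int_0^t\langle\nabla_t\Phi+\Psi,F\rangle$, and let $v=RV$. By (16) and (17),
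$$\|v\|_{B^0_{2,1}(L^\infty_t)}\lesssim N(\Phi)N(F)+\mathcal M(F)\|\Psi\|_{\mathcal P^0}.$$
Since $\partial_i=\sum_AJ_{iA}e_A$ and $\nabla F=\nabla_t\Phi+\Psi$,
$$\eta\,\partial_iu=2\sum_A\int_0^1\tilde\eta J_{iA}\,\partial_tv_A\,dt.$$
The bilinear form $(J,v)\mapsto[Jv]_0^1-\int_0^1v\,\partial_tJ\,dt$ is bounded on $W^{1,1}(I)\times C(I)$. Lemma 3 and (15) therefore give
$$\|\eta\,\partial u\|_{B^0_{2,1}}\lesssim\|v\|_{B^0_{2,1}(L^\infty_t)}.$$
This step uses the fact that the supremum in time is inside the spatial norm.

Next, $\|u\|_{W^{1,1}}\lesssim\|F\|_{L^2}N(F)$. By Lemma 4, the same quantity bounds $\eta u$ and $u\,\partial\eta$ in $B^0_{2,1}$. Bernstein's inequality gives $\|\eta u\|_\infty\lesssim\|\eta u\|_2+\|\partial(\eta u)\|_{B^0_{2,1}}$. Summing over charts,
$$\|F\|^2_{L^\infty_xL^2_t}\lesssim N(F)\big(\|F\|_{L^2}+N(\Phi)\big)+\big(N(F)+\|F\|_{L^\infty_xL^2_t}\big)\|\Psi\|_{\mathcal P^0}.$$
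Young's inequality gives (d). ∎

## 6. Proof of Theorem 2

Take $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$.

**Proof of (i).** Let $G=1$ and $F=\sum_{j=1}^n2^{-j/2}e^{-2^jt}\cos(2^jx_1)$. Then $N(F)\lesssim\sqrt n$. For $W=F-F(0)$ and $1\le j\le n$,
$$P_jW(1)=2^{-j/2}(e^{-2^j}-1)\cos(2^jx_1).$$
If $p\le4/3$, the left side of (a) is thus $\gtrsim\sum_{j=1}^n2^{j(2/p-3/2)}\ge n$. Let $n\to\infty$.

**Preparations for (ii) and (iii).** Choose the atlas to contain the standard unit disc about $0$, with $\eta=1$ on $B_{1/2}$. By Proposition 8, the $B^0_{2,1}$ norms of the flat torus and of $\mathbb R^2$ are equivalent for functions supported in $B_{1/2}$.

Put $[H]=\sum_{l\ge1}\|\Delta_lH\|_2$. For $\delta=2^{-n}$ and $l\ge1$,
$$\|\Delta_{l+n}(H(\cdot/\delta))\|_2=\delta\|\Delta_lH\|_2.\tag{18}$$
Let $K$ be arbitrarily large. Choose a real $H\in C_c^\infty(B_{1/4})$ with $\|H\|_2=1$ and $[H]\ge K$; a bump function times a long lacunary sum, normalized, will do. Fix $\phi\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$. Implicit constants below do not depend on $H$.

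**Proof of (ii).** Identify the fibre with $\mathbb C$. Points have zero $H^1$ capacity in the plane. So for every $\Lambda\ge1$ there are a dyadic number $\ell\le1/\Lambda$ and a real $u\in C_c^\infty(B_{1/2})$ with $\|u\|_{H^1}\le1$ and $u=\Lambda$ on $B_\ell$.

Fix nonzero real $\zeta,\zeta_1\in C_c^\infty((0,1))$ with $\zeta_1=1$ near $\operatorname{supp}\zeta$. Set
$$\theta=\Lambda^{-1}\zeta(t)H(x/\ell)\sin(t/\ell),\qquad\omega=-i\,\partial\theta,$$
$$F=\zeta_1(t)u(x)e^{i\theta},\qquad G=\zeta(t)\phi(x/\ell)\cos(t/\ell),$$
where $G$ is a scalar. Then
$$\nabla F=\zeta_1e^{i\theta}\partial u,\qquad\partial_tF=(\zeta_1'u+i\Lambda\partial_t\theta)e^{i\theta}.$$
It follows that
$$N(F)+N(G)+\|G\|_{L^\infty}\lesssim1,\qquad\|\omega\|_{L^2_xL^\infty_t}\lesssim\Lambda^{-1}\|\partial H\|_2.$$

For $W=\int_0^t\partial_tF\,G$ we have $W(1,x)=\ell^{-1}H_\Lambda(x/\ell)$, where
$$H_\Lambda(y)=iH(y)\int_0^1\big(\zeta\cos(t/\ell)+\ell\zeta'\sin(t/\ell)\big)\,\zeta\cos(t/\ell)\,e^{i\theta(t,\ell y)}\,dt.$$
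As $\Lambda\to\infty$, $H_\Lambda\to\frac i2\|\zeta\|_2^2H$ in $L^2$. By Fatou's lemma, we can fix $\Lambda$ so that $[H_\Lambda]\gtrsim K$ and $\|\omega\|_{L^2_xL^\infty_t}\le\varepsilon/2$.

Now replace $(t,x)$ by $(t/\delta,x/\delta)$ in $\theta$, $F$ and $G$, extending by zero. The norm $\|\omega\|_{L^2_xL^\infty_t}$ is unchanged. The norm $\|\partial_t\omega\|_{L^{r_0}_xL^1_t}$ is multiplied by $\delta^{2/r_0-1}$, so it is at most $\varepsilon/2$ for small dyadic $\delta$.

After rescaling, the right side of (1) is $O(\delta)$. At $t=1$ the connection is trivial and $W(1,x)=\ell^{-1}H_\Lambda(x/(\delta\ell))$. By (18), the left side of (1) is $\gtrsim\delta K$. Since $K$ is arbitrary, (ii) follows.

**Proof of (iii).** Let $\varepsilon'>0$ be small, $\lambda$ large and $\delta$ dyadic. Set
$$w=H\cos\lambda x_1,\qquad W=w(x/\delta),\qquad\sigma=\varepsilon'\delta\lambda^{-1}\phi(x/\delta)\sin(\lambda x_1/\delta),$$
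$$\varrho=1+\partial_1\sigma,\qquad\gamma_t=\varrho^{\,t}\gamma_0.$$
Then $\chi=\frac12(\log\varrho)\gamma_t$. Hence $\|\chi\|_{L^\infty}\lesssim\varepsilon'$ and $\|\nabla\chi\|_{L^{r_0}_xL^\infty_t}\le C_\lambda\delta^{2/r_0-1}$. The hypothesis of (iii) holds if we fix $\varepsilon'$ in terms of $\varepsilon$, and take $\delta$ small after choosing $\lambda$.

*The initial norm.* For $\lambda$ large depending on $H$, we have $\|w\|_{H^{\pm1}}\lesssim\lambda^{\pm1}$. Thus $\|\Delta_lw\|_2\lesssim\min(2^l/\lambda,\lambda/2^l)$, and $[w]\lesssim1$. Use (18) at frequencies above $1/\delta$, and Bernstein's inequality at the others. This gives
$$\|W\|_{B^0_{2,1}(S_0)}\lesssim\delta([w]+\|w\|_1)\lesssim\delta.$$

*The norm at $t=1$.* On this slice $L=-\varrho^{-1}\sum_i\partial_i^2$. With $W_k=P_kW$, we claim that
$$\|\Delta_j(\eta\varrho W_k)\|_2\lesssim\big(2^{-|j-k|}+2^j\delta/\lambda\big)\|W_k\|_2.\tag{19}$$
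If $k>j$, write $W_k=Lv$ with $\|\partial v\|_2\lesssim2^{-k}\|W_k\|_2$, and use
$$\eta\varrho W_k=-\partial_i(\eta\,\partial_iv)+\partial_i\eta\,\partial_iv.$$
If $k\le j$, put $v=\eta W_k$. Then $\|\partial v\|_2\lesssim2^k\|W_k\|_2$, and we use
$$\varrho v=v+\partial_1(\sigma v)-\sigma\,\partial_1v,\qquad\|\sigma\|_\infty\lesssim\delta/\lambda.$$
This proves (19).

Sum (19) over all $k$ and over $2^j\le\lambda/\delta$. By (18),
$$\|W\|_{\mathcal B^0}\gtrsim\sum_{2^j\le\lambda/\delta}\|\Delta_j(\varrho W)\|_2\ge\delta\sum_{2\le2^l\le\lambda}\big\|\Delta_l(H\cos\lambda x_1+\varepsilon'H\cos^2\lambda x_1)\big\|_2.$$
The function in parentheses tends weakly in $L^2$ to $\varepsilon'H/2$ as $\lambda\to\infty$. By lower semicontinuity, the last sum is at least $\varepsilon'K/4$ for large $\lambda$, independently of $\delta$. Therefore
$$\|W\|_{\mathcal B^0}\gtrsim\varepsilon'K\,\|W\|_{B^0_{2,1}(S_0)},$$
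and $K$ is arbitrary. ∎
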